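# Sharp thresholds for the death–birth process on the lattice beyond weak selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-strategy death–birth process on $\mathbb Z^d$. For long-range interactions, we prove coexistence whenever each strategy can invade the other in the replicator equation, and takeover by any strictly dominant strategy. We show that the benefit-to-cost rule for cooperation is asymptotically sharp as the range grows, in every dimension and at every selection strength. For fixed range, we extend the weak-selection rule to dimensions one and two. Finally, we determine the complete phase diagram of the nearest-neighbor process on $\mathbb Z$, including the critical curve.

## 1. Introduction

Let $|\cdot|$ be the sup norm, $\mathcal N=\{y\in\mathbb Z^d:0<|y|\le M\}$ and $N=\#\mathcal N$. The neighbors of $x$ are the points of $x+\mathcal N$. Write $\xi_x=1$ if $x$ plays strategy 1 and $\xi_x=0$ if it plays strategy 2.

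A player with strategy $i$ receives $a_{ij}>0$ from each neighbor with strategy $j$. At rate one, each player copies a neighbor chosen with probability proportional to that neighbor's total payoff. Rescaling the payoffs does not change the process, so we always assume $a_{ij}\in[1,R]$.

A strategy **takes over** if, from every configuration with infinitely many players of that strategy, almost surely every site eventually adopts it forever. Put
$$b=a_{21}-a_{12},\qquad m=\min(a_{11}-a_{21},\,a_{12}-a_{22}),\qquad \bar m=\max(a_{11}-a_{21},\,a_{12}-a_{22}).$$

### Known results

To my knowledge, the best results on the lattice without weak selection are those of Evilsizor and Lanchier [EL]. They start from nondegenerate homogeneous product measures and say that a strategy *wins* if its density tends to one. For $b>0$ they prove the following.

1. Both strategies survive if $M$ is large and $a_{11},a_{22}$ are very small. Their explicit condition for $d=2$ is $\max(a_{11},a_{22})\le5^{-2}2^{-106}(a_{12}/a_{21})^5a_{12}$.
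2. Strategy 1 wins if $m>(N-1)b$. Strategy 2 wins if $(M,d)\ne(1,1)$ and $(N^2-N-1)\max(\bar m,a_{11}-a_{22})<b$.
3. Strategy 1 wins if $a_{11}$ is large enough, given all other parameters.
4. For $M=d=1$, let $D_3=q_0-q_2$ and $D_4=q_1-q_2$, where
$$q_0=\frac{a_{11}+a_{12}}{a_{11}+a_{12}+a_{21}+a_{22}},\quad q_1=\frac{a_{11}+a_{12}}{a_{11}+a_{12}+2a_{22}},\quad q_2=\frac{a_{21}+a_{22}}{2a_{11}+a_{21}+a_{22}}.$$
Strategy 1 wins if $a_{22}<a_{21}$ and $D_3+D_4>0$, or if $a_{22}>a_{21}$ and $D_4>0$.

Only the last result shows cooperators winning a prisoner's dilemma, that is, a game with $a_{12}<a_{22}<a_{11}<a_{21}$.

The *donation game* with baseline $a$, benefit $\mathsf b$ and cost $\mathsf c$ is
$$(a_{11},a_{12},a_{21},a_{22})=(a+\mathsf b-\mathsf c,\ a-\mathsf c,\ a+\mathsf b,\ a).$$
Ohtsuki, Hauert, Lieberman and Nowak [OHLN] predicted that weak selection (large $a$) favors cooperators exactly when $\mathsf b/\mathsf c>N$. Cox, Durrett and Perkins [CDP] proved this rule on $\mathbb Z^d$ for $d\ge3$ and sufficiently weak selection. General games are treated under the same two restrictions in [D2, CD]. Chen [C] treats weak selection on finite graphs.

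### New results

**Theorem 1 (coexistence).** Let $d\ge1$, $a_{11}<a_{21}$ and $a_{22}<a_{12}$. There are $M_0$ and $\delta_*>0$ such that the following holds for $M\ge M_0$. From every nondegenerate homogeneous product measure, both densities are eventually at least $\delta_*$. There is also a translation-invariant stationary law under which both strategies are almost surely present.

This is the entire region where the replicator equation has a stable interior equilibrium.

**Theorem 2 (long range, any selection strength).** For all $d\ge1$, $R\geq 1$ and $\eta>0$ there is $M_0$ such that, for $M\ge M_0$ and all payoffs in $[1,R]$:

- strategy 1 takes over if $(N+1)m+b\ge\eta$;
- strategy 2 takes over if $(N+1)\bar m+b\le-\eta$.

In particular, a strictly dominant strategy takes over for large $M$. For the donation game both expressions equal $\mathsf b-N\mathsf c$. So the critical cost is $(1+o(1))\mathsf b/N$ for every fixed $a$ and $\mathsf b$.

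**Theorem 3 (every range and dimension).**

(a) If $a_{12}<a_{21}<3a_{12}$, there is $\kappa=\kappa(a_{12},a_{21},R)>0$ such that, for all $d$ and $M$, strategy 1 takes over when $m\ge-\kappa/N$.

(b) For all $d,M,R$ and $\eta>0$ there is $b_0>0$ such that strategy 1 takes over when $0<|b|\le b_0$ and $(N+1)m+b\ge\eta|b|$.

Part (a) contains the region $m>(N-1)b$ of [EL]. It also gives an open set of prisoner's dilemmas won by cooperators for every $(M,d)$. Part (b), with its mirror image, extends the rule of [CDP] to $d=1,2$.

**Theorem 4 (complete diagram for $M=d=1$).** Let
$$\Delta=a_{11}(a_{11}+a_{12})-a_{22}(a_{22}+a_{21}).$$
Strategy 1 takes over if $\Delta>0$, and strategy 2 takes over if $\Delta<0$. If $\Delta=0$, the law of the process started from a nondegenerate homogeneous product measure converges to a mixture of the two constant configurations, both with positive weight.

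The sign of $\Delta$ is that of $D_4$. When $a_{22}<a_{21}$, as in every prisoner's dilemma, $D_3<D_4$, so the condition in [EL] is not sharp.

For $(M,d)\ne(1,1)$ we do not determine the winner throughout the bistable region $a_{11}>a_{21}$, $a_{22}>a_{12}$.

All the takeover statements follow from one criterion, Proposition 5, which needs neither monotonicity nor duality. It is in the spirit of occupation-measure arguments in persistence theory [SBA].

## 2. A criterion for takeover

For a function $f$ of the state, $f_x$ denotes its translate to $x$, so $f=f_0$. In formulas, $\xi$ thus stands for $\xi_0$. Let $\mathbb A_y$ denote the average over $y\in\mathcal N$, and put
$$Jf=\mathbb A_yf_y,\qquad \operatorname{Cov}(f,g)=J(fg)-Jf\,Jg,\qquad \operatorname{Var}f=\operatorname{Cov}(f,f).$$
We also regard $J$ as a symmetric transition matrix.

Let $v=J\xi$, and let $\phi\in[1,R]$ be the payoff at the origin divided by $N$. An update at the origin produces a 1 with probability $p=J(\xi\phi)/J\phi$, so the flip rate is $c=|p-\xi|$. With $r=p-v$ and $D=|v-\xi|$,
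$$D/R\le c\le RD,\qquad |c-D|\le|r|,\qquad v(1-v)\le D=2v(1-v)+(1-2v)(\xi-v).\tag{1}$$

Fix $\theta\in[0,1)$. We attach an auxiliary field $U$ to the process:
$$\dot U=p-U-\theta J\zeta,\qquad \zeta:=\xi-U,\qquad U(0)=\xi(0).$$
It is used only in Section 5. Since $\dot U=(p-\theta v)-(1-\theta J)U$, each $U_x$ stays in $[-(1-\theta)^{-1},(1-\theta)^{-1}]$, which we take as its state space. The joint generator is
$$L=\sum_xc_x\nabla_x+\sum_x(p-U-\theta J\zeta)_x\,\frac{\partial}{\partial U_x},$$
where $\nabla_x$ is the increment caused by flipping $\xi_x$. In particular,
$$L\zeta=-(1-\theta J)\zeta,\qquad LU=JU-U+(1-\theta)J\zeta+r.\tag{2}$$

Let $\mathbf 0$ and $\mathbf 1$ be the states $\xi\equiv U\equiv0$ and $\xi\equiv U\equiv1$. Let $\mathcal I$ be the space of Lipschitz functions of finitely many coordinates that vanish at both states. Note that $Lh\in\mathcal I$ for every smooth local $h$.

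**Definition.** A *steady state* is a positive, translation-invariant linear functional $\langle\cdot\rangle$ on $\mathcal I$ such that $\langle c\rangle=1$ and $\langle Lh\rangle=0$ for all smooth $h\in\mathcal I$. Its *speed* is $s=\langle p-\xi\rangle$.

**Proposition 5.** If strategy 1 does not take over, then for every $\theta\in[0,1)$ there is a steady state with $s\le0$.

*Proof.* Let $w_n(x)=e^{-|x|/n}$. Suppose first that, for some $n$ and every initial configuration $\xi$,
$$E_\xi\int_0^\infty\sum_xw_n(x)c_x(t)\,dt\le n\sum_xw_n(x)(1-\xi_x).\tag{3}$$
Then each site flips finitely often. All flip rates vanish in the limiting configuration, so it is constant. If $\xi_z=1$, the probability that the limit is all zeros is at most the expected number of flips at $z$. By (3) centered at $z$, this is at most $n\sum_xw_n(x-z)(1-\xi_x)$. The probability is therefore zero if $\xi$ contains arbitrarily large cubes of ones.

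If $\xi(0)$ has infinitely many ones, then $\xi(1)$ almost surely contains such cubes. To see this, construct the process from Poisson clocks and uniform marks, an update at $x$ giving a 1 when its mark is at most $p_x$. A cube centered at a 1 is filled at time 1 if its center does not update and its other sites update once each, in order of $\ell^1$ distance from the center, with marks below $1/(RN)$. These events have positive probability and are independent for disjoint cubes. Thus (3) implies takeover.

We may therefore assume that (3) fails for each $n$ at some configuration $\xi^n$. Put $V_n=\sum_xw_n(x)(1-\xi^n_x)$. Choose $\beta_n\in(0,1/n)$ so small that
$$\Lambda_n(f):=E_{\xi^n}\int_0^\infty e^{-\beta_nt}\sum_xw_n(x)f_x(t)\,dt$$
satisfies $\Lambda_n(c)>nV_n$.

We have $\zeta(t)=\int_0^te^{-(t-\tau)(1-\theta J)}\,d\mathsf M(\tau)$, where $d\mathsf M_x=d\xi_x-(p_x-\xi_x)\,dt$ has expected total variation $2E c_x\,dt$. Since $Jw_n\le e^{M/n}w_n$, for large $n$ we get
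$$\Lambda_n(|\zeta|)\le2(1-\theta e^{M/n})^{-1}\Lambda_n(c).$$
Each $f\in\mathcal I$ is bounded in absolute value by a multiple of $\sum_{|x|\le k}(c_x+|\zeta_x|)$ for some $k$. Indeed, either one of these rates is at least $1/(RN)$, or $\xi$ is constant on the cube and the Lipschitz bound applies. Hence $\Lambda_n(|f|)/\Lambda_n(c)$ is bounded in $n$.

Define $\langle f\rangle$ as the limit of $\Lambda_n(f)/\Lambda_n(c)$ along a fixed free ultrafilter. This functional is positive. It is translation invariant because $w_n(x+z)/w_n(x)\to1$ uniformly in $x$. For smooth local $h$ with $h(\mathbf 1)=0$, Dynkin's formula gives
$$\Lambda_n(Lh)=\beta_n\Lambda_n(h)+O(V_n).$$
For $h\in\mathcal I$ this yields $\langle Lh\rangle=0$. For $h=1-\xi\ge0$ it yields $s\le0$. ∎

We record some rules for steady states. By positivity, the seminorms $\|f\|_k=\langle|f|^k\rangle^{1/k}$ on $\mathcal I$ satisfy Hölder's and Minkowski's inequalities, and $J$ contracts them. Write $\|f\|=\|f\|_2$.

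Subtracting an affine function of $\xi$ from a smooth local $h$ shows that
$$\langle Lh\rangle=(h(\mathbf 1)-h(\mathbf 0))\,s.\tag{4}$$
For local Lipschitz $f,g$, not necessarily in $\mathcal I$, translating $f(g-g_y)\in\mathcal I$ by $-y$ gives
$$\langle f(g-Jg)\rangle=\mathcal E(f,g):=\tfrac12\mathbb A_y\langle(f_y-f)(g_y-g)\rangle.\tag{5}$$
In particular $\langle g-Jg\rangle=0$ and $s=\langle r\rangle$. Writing $\mathcal E(f)=\mathcal E(f,f)$, we have $\mathcal E(v)\le\mathcal E(\xi)=\langle D\rangle/2\le R$.

## 3. Proof of Theorem 4

A *block* is a maximal interval of one strategy, and an *interface* is an edge between two blocks. Let $i$ be the indicator that $\{0,1\}$ is an interface, and $\sigma_k$ the indicator that $\{1,\dots,k\}$ is a block.

Call an interface *regular* if both adjacent blocks have length at least three. Across a regular interface, the ones advance at rate $q_1$ and retreat at rate $q_2$ (as in [EL]; compare [ON] for cycles). A flip moves an interface, except that a singleton flips at rate one and destroys two interfaces. A block of length $k+1$ loses its right endpoint at rate at least $1/(2R)$, and only four flips can alter a given block. Thus
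$$\begin{gathered}\langle Li\rangle=-2\langle\sigma_1\rangle,\qquad L\sigma_k\ge\frac{\sigma_{k+1}}{2R}-4\sigma_k,\\ |\langle L\xi\rangle-(q_1-q_2)\langle i\rangle|\le C\langle\sigma_1+\sigma_2\rangle.\end{gathered}\tag{6}$$
These relations hold for steady states and for expectations under translation-invariant laws.

In a steady state, (6) gives $\langle\sigma_1\rangle=0$, then $\langle\sigma_2\rangle=0$, and then $s=(q_1-q_2)\langle i\rangle$. Since $\langle i\rangle=\langle D\rangle>0$, Proposition 5 settles the case $\Delta>0$. The case $\Delta<0$ is symmetric.

Now let $\Delta=0$ and start from a nondegenerate product measure. Let $u(t),i(t),\sigma_k(t)$ be the expectations of $\xi,i,\sigma_k$ at time $t$. By (6), $i(t)$ is nonincreasing. Since $\sigma_k\le i$, induction gives
$$\int_t^\infty\sigma_k(\tau)\,d\tau\le C_k\,i(t).\tag{7}$$
So $u(\infty)$ exists and $|u(t)-u(\infty)|\le Ci(t)$. Counting blocks of ones gives, for every $K$,
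$$i(t)/2\le\sum_{k\le K}\sigma_k(t)+u(t)/K.\tag{8}$$
Hence $i(t)\to0$. By symmetry, it remains to exclude $u(\infty)=0$.

In that case $u(t)\le Ci(t)$. Taking $K$ large in (8) and using (7) gives $\int_t^\infty i\le C'i(t)$. Thus $i(t)$ and $u(t)$ decay exponentially. We show that this is impossible.

For $0<\gamma\le1$, let $V,I,S_k$ be the sums $\sum_xe^{-\gamma|x|}f_x$ for $f=1-\xi$, $i$, $\sigma_k$ respectively. Then $S_1\le I\le CV$. The first differences of the weight are at most $2\gamma$ times the weight in absolute value, and its second differences are at most $2\gamma^2$ times the weight. Regular interfaces move symmetrically, and $L\xi_x=q_1(\xi_{x+1}+\xi_{x-1}-2\xi_x)$ unless $x$ touches an irregular interface. Therefore
$$\begin{aligned}LV&\le C\gamma^2V+C(S_1+S_2),\\ LI&\le C\gamma^2I+C\gamma(S_1+S_2)-S_1,\\ LS_1&\ge S_2/(2R)-4S_1.\end{aligned}$$
Put $B=2R(C+1)$, $A=4B+C+1$ and $H=V+AI-BS_1$. For $\gamma\le1/(AC)$ we obtain $V\le H\le C'V$ and $LH\le C'\gamma^2H$. So, from any configuration with ones on $[-n,n]$,
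$$P(\xi_0(t)=0)\le C''\gamma^{-1}e^{C'\gamma^2t-\gamma n}.$$
Take $\gamma=t^{-1/2}$ and $n=\lceil t^{2/3}\rceil$. For large $t$ this gives $u(t)\ge\frac12u(0)^{2n+1}$, contradicting exponential decay. ∎

## 4. Proof of Theorem 3

For $|\delta|\le1/2$, let $p^\delta$ be the function $p$ for the matrix with $a_{11}$ replaced by $a_{21}+\delta$ and $a_{22}$ by $a_{12}-\delta$. Since $p$ increases with $a_{11}$ and decreases with $a_{22}$,
$$\rho:=p-p^\delta\ge0\qquad\text{whenever }m\ge\delta.$$
Let $\psi=a_{12}+bv\in[1,R]$. The payoff function of the modified matrix is $\psi+\delta(\xi+v-1)$. Hence
$$\begin{aligned}p^0-v&=\frac{b\operatorname{Cov}(\xi,v)}{J\psi},\\ p^\delta-p^0&=\delta\,\frac{v(1-v)+\operatorname{Cov}(\xi,v)-(v+Jv-1)(p^0-v)}{J\psi+\delta(v+Jv-1)}.\end{aligned}\tag{9}$$
We have $|\operatorname{Cov}(\xi,v)|\le v(1-v)$ and $\operatorname{Cov}(\xi,v)^2\le v(1-v)\operatorname{Var}v$. In particular $|p^\delta-p^0|\le C_R|\delta|\,v(1-v)$.

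Suppose that a steady state has $s\le0$. Since $v$ does not involve $\xi_0$, equation (4) with $h=\xi v$ gives
$$2\langle v(p-\xi)\rangle=s.\tag{10}$$
Thus $\langle\psi(p-\xi)\rangle=\frac12(a_{12}+a_{21})s\le0$. On the other hand, $p^0J\psi=J(\xi\psi)$, so (5) gives
$$\langle\psi(p^0-\xi)\rangle=\langle p^0(\psi-J\psi)\rangle=b\,\mathcal E(v)+b\langle(p^0-v)(v-Jv)\rangle.$$
With $a_*=\min(a_{12},a_{21})$ we have $|p^0-v|\le|b|\sqrt{\operatorname{Var}v}/(2a_*)$. Also
$$2\sqrt{\operatorname{Var}v}\,|v-Jv|\le\operatorname{Var}v+(v-Jv)^2=\mathbb A_y(v_y-v)^2.$$
Combining these facts,
$$0\ge\Big(b-\frac{b^2}{2a_*}\Big)\mathcal E(v)+\langle\psi(p^\delta-p^0)\rangle+\langle\psi\rho\rangle.\tag{11}$$

**Part (a).** Take $\delta=-\kappa/N$ with $\kappa\le1$. Here constants depend only on $a_{12},a_{21},R$. Since $0<b<2a_*$, (11) gives $\mathcal E(v)+\langle\rho\rangle\le C\kappa/N$. For $f=v-Jv$ it follows that $\|f\|^2+\|r\|^2\le C\kappa/N$.

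Now $Lf=(1-J)(Jr-f)$, so $\langle L(f^2)\rangle=0$ yields
$$\sum_x\big(J(0,x)-J^2(0,x)\big)^2=-2\langle fLf\rangle\le C\kappa/N.$$
Two independent uniform elements of $\mathcal N$ both have first coordinate above $M/2$ with probability at least $1/25$. Hence $\sum_{x\in\mathcal N}(J-J^2)(0,x)\ge1/25$. By Cauchy–Schwarz, the left side above is at least $1/(625N)$. This is a contradiction for small $\kappa$.

**Part (b).** Take $\delta=(\eta|b|-b)/(N+1)$. Now constants may depend on $d,M,R,\eta$. By (11), $\langle\rho\rangle=O(|b|)$, so $\|r\|_1$ and $s$ are $O(|b|)$. Equation (4) with $h=v^2$ reads
$$s=-2\mathcal E(v)+2\langle vJr\rangle+1/N,$$
so $\mathcal E(v)=1/(2N)+O(|b|)$. By (10), $\langle v(\xi-v)\rangle=O(|b|)$. Then (5) and (1) give
$$\langle\operatorname{Cov}(\xi,v)\rangle=\langle v(\xi-v)\rangle+\mathcal E(v)=\frac1{2N}+O(|b|),\qquad\langle v(1-v)\rangle=\frac12+O(|b|).$$
Substituting in (9) and (11),
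$$0\ge\frac{b+(N+1)\delta}{2N}+O(b^2)=\frac{\eta|b|}{2N}+O(b^2).$$
This is impossible for small $b\ne0$. Proposition 5 proves both parts. ∎

## 5. Proof of Theorem 2

By symmetry it suffices to treat strategy 1. We may assume $\eta\le1$. Put $\delta=(\eta-b)/(N+1)$, so that $\rho=p-p^\delta\ge0$.

We use the splitting $\xi=U+\zeta$, in which $\zeta$ solves a linear equation carrying all the noise. This device is borrowed from Da Prato and Debussche [DD]. We then test the equation for $U$ against $e^{-\lambda U}$, as is classical for parabolic equations with quadratic gradient terms.

We will choose $\lambda\ge4$ large, then $\theta$ close to 1, and then $M$ large. In this section:

- $C$ depends only on $d$ and $R$;
- constants in $O(\cdot)$ depend only on $d,R,\lambda,\theta$.

Suppose that a steady state has $s\le0$. Put
$$\Theta^2=\frac1N+\mathcal E(U)+\langle\rho\rangle.$$
Write $\mathrm{Err}$ for any quantity that is $O(N^{-1/4}\Theta^2)$. Since $\Theta\ge N^{-1/2}$, this includes $O(\Theta/N)$.

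### 5.1 Preliminary estimates

Let $j_n=J^n(0,0)$ and $G=\sum_{n\ge0}\theta^nJ^n$. Note that $j_1=0$ and $j_2=1/N$. Call a vector $k$ *balanced* if it is supported in $\{|x|\le2M\}$, satisfies $|k_x|\le1/N$, and has sum zero.

**Lemma 6.** For large $M$, all $n\ge1$ and all balanced $k$,
$$\sum_{l\ge0}\theta^lj_{n+l}\le\frac C{N\sqrt{1-\theta}},\qquad\sum_{x,y}k_xk_yG(x,y)\le\frac CN.$$

*Proof.* On $[-\pi,\pi]^d$,
$$\hat J(\vartheta)=\frac1N\Big(\prod_{l=1}^d\frac{\sin((M+\frac12)\vartheta_l)}{\sin(\vartheta_l/2)}-1\Big).$$
The usual bounds on the Dirichlet kernel give $1-|\hat J|\ge C^{-1}\min(1,M^2|\vartheta|^2)$.

Split the Fourier integral for $j_n$ at $|\vartheta|=1/M$, and use $j_2=1/N$ on the outer part. For $n\ge2$ this gives
$$j_n\le CN^{-1}n^{-d/2}+(1-C^{-1})^{n-2}N^{-1}.$$
So $j_n\le C/(N\sqrt n)$, which implies the first bound.

The second sum is the average of $|\hat k|^2/(1-\theta\hat J)$. Use $|\hat k|\le CM|\vartheta|$ on the inner part and Parseval's identity on the outer part. ∎

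For any local Lipschitz $f$,
$$\|f_z-f\|\le C(1+|z|/M)\,\mathcal E(f)^{1/2}.\tag{12}$$
Indeed, the left side is subadditive in $z$, so it suffices to treat $|z|\le M$. In that case, average $\|f_z-f\|\le\|f_y-f\|+\|f_{z-y}-f\|$ over the points $y$ with $|y|,|z-y|\le M$. There are at least $(M+1)^d$ of them.

By (2), the bounded function $K(x)=\langle\zeta_0\zeta_x\rangle$ satisfies $2(1-\theta J)K=1_{\{x=0\}}$. Thus $K=\frac12G(0,\cdot)$, and for finitely supported $k$,
$$\Big\|\sum_xk_x\zeta_x\Big\|^2\le\frac1{2(1-\theta)}\sum_xk_x^2.\tag{13}$$

We next claim that
$$\|v-U\|,\ \ \|Jv-U\|,\ \ \mathcal E(v)^{1/2},\ \ \|\operatorname{Cov}(\xi,v)\|_1,\ \ \|r\|_1,\ \ \|r\|,\ \ \|LU\|\ \ \text{are all }O(\Theta).\tag{14}$$
The first three bounds follow from $v-U=JU-U+J\zeta$ and (13). The inequality $\operatorname{Cov}(\xi,v)^2\le v(1-v)\operatorname{Var}v$ bounds the covariance in both $\|\cdot\|_1$ and $\|\cdot\|$. For $r=(p^0-v)+(p^\delta-p^0)+\rho$, use (9) and $\|\rho\|^2\le\langle\rho\rangle\le\min(\Theta^2,C)$. The last bound follows from (2).

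Call a quadratic form $q=\sum_{x,y}k(x,y)\zeta_x\zeta_y$ *diffuse* if $|k(x,y)|\le\alpha(x)\alpha'(y)$ for finitely supported probability vectors $\alpha,\alpha'$ with entries at most $1/N$.

**Lemma 7.** If $q$ is diffuse, then $\|q\|=O(1/N)$. Suppose also that $k$ is supported in $\{|x|,|y|\le nM\}$ with $n\ge1$, and that $F$ is a smooth function of $U_0$ with $F,F'=O(1)$. Then
$$\langle Fq\rangle=\tfrac12\langle Fc\rangle\operatorname{tr}(kG)+O(n\Theta/N).\tag{15}$$

*Proof.* Let $q'$ and $q''$ be the forms with kernels $Jk$ and $kJ$. They are diffuse, and
$$Lq=-2q+\theta(q'+q'')+\sum_xk(x,x)c_x.\tag{16}$$
We have $\sum_x|k(x,x)|\le1/N$ and $\|c\|\le1$. Also
$$\nabla_xq=\pm\sum_y(k(x,y)+k(y,x))\zeta_y+k(x,x).$$
By (13), $\sum_x\langle c_x(\nabla_xq)^2\rangle=O(\sum k^2)=O(N^{-2})$.

Let $Q$ be the supremum of $\|q\|$ over diffuse forms. It is finite because $\zeta$ is bounded. The identity
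$$0=\langle L(q^2)\rangle=2\langle qLq\rangle+\sum_x\langle c_x(\nabla_xq)^2\rangle$$
gives $4(1-\theta)Q^2\le2Q/N+O(N^{-2})$. Hence $Q=O(1/N)$.

Since $F$ does not jump, $\langle FLq\rangle=-\langle qLF\rangle=O(\Theta/N)$ by (14). By (12), $\langle Fc_x\rangle=\langle F_{-x}c\rangle=\langle Fc\rangle+O(n\Theta)$ for $|x|\le nM$. So (16) gives
$$\langle Fq\rangle=\theta\Big\langle F\,\frac{q'+q''}2\Big\rangle+\tfrac12\langle Fc\rangle\operatorname{tr}k+O(n\Theta/N).$$
Iterate this identity. After $l$ steps the kernels have trace $\operatorname{tr}(kJ^l)$ and support radius $(n+l)M$. The errors are summable against $\theta^l$. The remainder tends to zero because $\|q\|_1\le\|\zeta\|^2$ for every diffuse $q$. ∎

We need two consequences. First, if $\ell=\sum_xk_x\zeta_x$ with $k$ balanced, then $\ell^2/C$ is diffuse. The form $(J^n\zeta)^2$ is also diffuse for $n\ge1$. So both $\ell$ and $J^n\zeta$ are $O(N^{-1/2})$ in $\|\cdot\|$ and in $\|\cdot\|_4$. By Hölder's inequality with exponents $4/3$ and $4$, for $e\in\mathcal I$,
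$$\sup|e|=O(1)\ \text{ and }\ \|e\|_1=O(\Theta^2)\quad\Longrightarrow\quad\|e\ell\|_1+\|e\,J^n\zeta\|_1=\mathrm{Err},\tag{17}$$
uniformly in $n$.

For the second consequence, define
$$g=e^{-\lambda U},\qquad\gamma_{xy}=|g_x-g_y|\,|U_x-U_y|,\qquad\Gamma=\mathbb A_y\langle\gamma_{0y}\rangle,\qquad S=\langle gc\rangle/N.$$
For $\ell$ with balanced coefficients, Lemmas 6 and 7 give
$$\langle g\ell^2\rangle\le CS+\mathrm{Err}.\tag{18}$$
Finally, since $1/g=O(1)$,
$$\Theta^2=O(\Gamma+S+\langle g\rho\rangle).\tag{19}$$

### 5.2 The main inequality

Apply (4) to $h=-g/\lambda$, and let $\omega_{xy}=\psi_y/(J\psi)_x\in[1/R,R]$. By (2) and (9),
$$0\ge\langle g\,LU\rangle=T_1+T_2+T_3+T_4+T_5+\langle g\rho\rangle,\tag{20}$$
where
$$T_1=\mathbb A_y\langle g\,\omega_{0y}(U_y-U)\rangle,\qquad T_2=b\Big\langle\frac{g\operatorname{Cov}(\zeta,JU)}{J\psi}\Big\rangle,\qquad T_3=b\Big\langle\frac{g\operatorname{Cov}(\zeta,J\zeta)}{J\psi}\Big\rangle,$$
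$$T_4=\langle g(p^\delta-p^0)\rangle,\qquad T_5=(1-\theta)\langle gJ\zeta\rangle.$$
Here we used $JU-U+b\operatorname{Cov}(U,v)/J\psi=\mathbb A_y\omega_{0y}(U_y-U)$.

**The term $T_1$.** By translation invariance,
$$2T_1=\mathbb A_y\langle(g_0\omega_{0y}-g_y\omega_{y0})(U_y-U_0)\rangle.$$
Put $t=|U_y-U_0|$ and $g_*=\min(g_0,g_y)$. The integrand is at least $\gamma_{0y}/R-tg_*|\omega_{0y}-\omega_{y0}|$. Since $\gamma_{0y}\ge\lambda t^2g_*$, it is at least
$$\frac{\gamma_{0y}}{2R}-\frac R\lambda\big(g_0(\omega_{0y}-1)^2+g_y(\omega_{y0}-1)^2\big).$$
Also $\mathbb A_y(\omega_{0y}-1)^2\le C\operatorname{Var}v\le C\mathbb A_y(v_y-v)^2$. Therefore
$$T_1\ge\frac\Gamma{4R}-\frac C\lambda\mathbb A_y\langle g(v_y-v)^2\rangle.\tag{21}$$

We bound $g(v_y-v)^2$ pointwise in two cases.

If $g_0>\sqrt\lambda\,g_y$, then $\gamma_{0y}\ge g_0\log\lambda/(4\lambda)$. So $g(v_y-v)^2\le4\lambda\gamma_{0y}/\log\lambda$.

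Suppose instead that $g_0\le\sqrt\lambda\,g_y$. The convex function $\varphi(t)=t^2/(1+|t|)$ satisfies $\min(1,t^2)\le2\varphi(t)$ and $g_x\varphi(U_z-U_x)\le\gamma_{xz}$. By Jensen's inequality,
$$g_x\varphi((JU-U)_x)\le\bar\gamma_x:=\mathbb A_z\gamma_{x,x+z}.$$
Now $|v_y-v|\le1$ and
$$v_y-v=(JU-U)_y+(U_y-U)-(JU-U)+\big((J\zeta)_y-J\zeta\big).$$
It follows that
$$g(v_y-v)^2\le8\big(\sqrt\lambda\,\bar\gamma_y+\gamma_{0y}+\bar\gamma_0\big)+4g\big((J\zeta)_y-J\zeta\big)^2.$$
The last linear form has balanced coefficients. Combining the two cases with (18) and (21),
$$T_1\ge\Big(\frac1{4R}-\frac C{\log\lambda}\Big)\Gamma-\frac C\lambda S+\mathrm{Err}.\tag{22}$$

**The term $T_2$.** We have
$$\operatorname{Cov}(\zeta,JU)=\frac1N\sum_{|z|\le2M}(U_z-U)\,\ell^z,\qquad\ell^z=\mathbb A_y1_{\{z-y\in\mathcal N\}}(\zeta_y-J\zeta).\tag{23}$$
Each $\ell^z$ has balanced coefficients. With $W=\sqrt g$, Taylor's formula gives
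$$g|U_z-U|\le\frac2\lambda W|W_z-W|+O\big((U_z-U)^2\big).$$
By Cauchy–Schwarz, $(W_y-W)^2\le\lambda\gamma_{0y}/4$. So (12) gives $\|W_z-W\|^2\le C\lambda\Gamma$ for $|z|\le2M$. Multiply the last display by $|\ell^z|$. Use Cauchy–Schwarz and (18) on the first term and (17) on the second. This yields
$$|T_2|\le C\lambda^{-1/2}(\Gamma+S)+\mathrm{Err}.\tag{24}$$

**The term $T_3$.** Choose a smooth $\Psi:\mathbb R\to[1/(2R),2]$ with $|\Psi'|\le C$ and $\Psi(u)=1/(a_{12}+bu)$ on $[0,1]$. Put $F=g\Psi(U)$. Since $1/J\psi=\Psi(Jv)$, (14) gives $\|g/J\psi-F\|=O(\Theta)$.

The form $q=\operatorname{Cov}(\zeta,J\zeta)$ has kernel $k(y,z)=J(0,y)(J(y,z)-J^2(0,z))$, so $q/C$ is diffuse. Moreover,
$$\operatorname{tr}(kG)=\sum_{n\ge0}\theta^n(j_{n+1}-j_{n+3})=\frac\theta N-(1-\theta^2)\sum_{n\ge0}\theta^nj_{n+3}.$$
By Lemma 6, this differs from $1/N$ by at most $C\sqrt{1-\theta}/N$. Lemma 7 now gives
$$T_3\ge\frac b{2N}\langle Fc\rangle-C\sqrt{1-\theta}\,S+\mathrm{Err}.$$

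**The term $T_4$.** By (9), (14) and $|\delta|\le C/N$,
$$T_4=\delta\langle Fv(1-v)\rangle+O(\Theta/N).$$
By (1), (5) and (14),
$$\langle Fc\rangle-2\langle Fv(1-v)\rangle=\mathcal E\big(F(1-2v),\xi\big)+O(\|r\|_1)=O(\Theta).$$
So $T_4=\frac\delta2\langle Fc\rangle+\mathrm{Err}$. Since $b/N+\delta=\eta/N+O(N^{-2})$ and $F\ge g/(2R)$,
$$T_3+T_4\ge\Big(\frac\eta{4R}-C\sqrt{1-\theta}\Big)S+\mathrm{Err}.\tag{25}$$

**The term $T_5$.** By (2) and Taylor's formula,
$$Lg=Jg-g-\lambda(1-\theta)gJ\zeta+e,\qquad|e|=O\big(e'+|\operatorname{Cov}(\zeta,J\zeta)|\big),$$
where
$$e'=\mathbb A_y(U_y-U)^2+|\operatorname{Cov}(U,v)|+|\operatorname{Cov}(\zeta,JU)|+|p^\delta-p^0|+\rho.$$
The function $e'$ is $O(1)$, and $\|e'\|_1=O(\Theta^2)$ by (12)–(14) and (23). So (17) and Lemma 7 give $\langle e\,J^n\zeta\rangle=\mathrm{Err}$, uniformly in $n\ge1$.

Let $x_n=\langle gJ^n\zeta\rangle$, a bounded sequence. The identity $\langle L(gJ^n\zeta)\rangle=0$ reads
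$$2x_n=(1+\theta)x_{n+1}-\lambda(1-\theta)\langle g\,J\zeta\,J^n\zeta\rangle+\mathrm{Err}.$$
By Lemmas 6 and 7,
$$\langle g\,J\zeta\,J^n\zeta\rangle\le CS/\sqrt{1-\theta}+O(n\Theta/N).$$
Iterating the recursion, whose ratio is $(1+\theta)/2<1$, gives
$$T_5=(1-\theta)x_1\ge-C\lambda\sqrt{1-\theta}\,S+\mathrm{Err}.\tag{26}$$

**Conclusion.** Insert (22) and (24)–(26) in (20):
$$0\ge\Big(\frac1{4R}-\frac C{\log\lambda}\Big)\Gamma+\Big(\frac\eta{4R}-\frac C{\sqrt\lambda}-C\lambda\sqrt{1-\theta}\Big)S+\langle g\rho\rangle+\mathrm{Err}.$$
Choose $\lambda$, and then $\theta$, so that both brackets are at least $\eta/(8R)$. By (19) we obtain $\Theta^2=O(N^{-1/4}\Theta^2)$. Since $\Theta>0$, this is impossible once $M\ge M_0(d,R,\eta)$. Proposition 5 completes the proof. ∎

## 6. Proof of Theorem 1

We show that $a_{12}>a_{22}$ makes strategy 1 persist. We use the dichotomy of [EL, Lemma 7]: either the strategy stays rare and grows, or it becomes common nearby and spreads back. Following the growth for a long time gives the full parameter region.

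Put $B_k=\{|x|\le kM\}$. We always have $p\ge v/R$. If $v\le\delta_0$ on $x+B_1$, then
$$p_x\ge\mu v_x,\qquad\mu=\frac{a_{12}-R\delta_0}{a_{22}+2R\delta_0}.$$
Fix $\delta_0>0$ so small that $\mu>1$.

As $M\to\infty$, the $k$-step walk with kernel $J$, divided by $M$, converges in law to a sum of $k$ independent uniform variables on $[-1,1]^d$. The convergence is uniform over cubes. For $k\ge2$ the limit density is continuous and positive on $(-k,k)^d$. For large $k$ it is at least a constant times $k^{-d/2}$ on $[-7,7]^d$, by the local central limit theorem. By Stirling's formula, we can therefore fix $n$ such that, for all large $M$,
$$e^{-n}\frac{(\mu n)^n}{n!}J^n1_{B_1}\ge2e\quad\text{on }B_6.\tag{27}$$
Let $T=n+1$, and consider the martingales
$$Z_x(t)=e^tv_x(t)-v_x(0)-\int_0^te^\tau(Jp)_x(\tau)\,d\tau.$$
Let $\Omega$ be the event that $|Z_x(t)|\le\varepsilon$ for all $x\in B_{n+20}$ and $t\le T$.

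**Lemma 8.** There are $\delta,\varepsilon\in(0,1)$ such that the following holds for all large $M$. If $v(0)\ge\delta$ on $B_1$ and $\Omega$ occurs, then $v(T)\ge\delta$ on $B_6$, and $v_0(t)\ge e^{-T}\delta/2$ for all $t\le T$.

*Proof.* Put $\varepsilon'=2\varepsilon e^{\mu T}$. Suppose that $p\ge\nu v$ on $x+B_k\subset B_{n+20}$ during $[t_0,t_0+\tau]\subset[0,T]$, where $0<\nu\le\mu$. On $\Omega$, iterating the integral equation for $v$ gives
$$v_x(t_0+\tau)\ge e^{-\tau}\frac{(\nu\tau)^k}{k!}(J^kv)_x(t_0)-\varepsilon'.\tag{28}$$

Suppose first that $v\le\delta_0$ on $B_{n+7}\times[0,n]$. Apply (28) with $(\nu,k)=(\mu,n)$ on $[0,n]$, and then with $k=0$ on $[n,T]$. By (27), $v(T)\ge2\delta-2\varepsilon'$ on $B_6$.

Otherwise $v_y(t_0)>\delta_0$ for some $y\in B_{n+7}$ and $t_0\le n$. Since $|v_x-v_y|\le C|x-y|/M$, we have $v(t_0)\ge\delta_0/2$ on a cube about $y$ with radius proportional to $M$. Apply (28) with $\nu=1/R$, $k=n+14$ and $\tau=T-t_0\in[1,T]$. Positivity of the limit density gives $v(T)\ge\delta_1-\varepsilon'$ on $B_6$, where $\delta_1\in(0,1)$ does not depend on $M$, $\delta$ or $\varepsilon$.

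Take $\delta=\delta_1/2$ and $\varepsilon'\le e^{-T}\delta/2$. The last assertion is (28) with $k=0$. ∎

Let $e_1$ be the first unit vector, and put
$$X_k=\{z\in\mathbb Z:\ v(kT)\ge\delta\text{ on }5Mze_1+B_1\}.$$
Call $(z,k)$ *open* if the translate of $\Omega$ by $(5Mze_1,kT)$ occurs, and *closed* otherwise. If $z\in X_k$ and $(z,k)$ is open, then $z\pm1\in X_{k+1}$.

Each $Z_x$ has jumps of size at most $e^T/N$, at total rate at most $N$. Martingales at sites more than $2M$ apart have no common jumps. Take $l$ such sites, attach a sign to each martingale, and stop each one when it exceeds $\varepsilon$. For large $N$, the inequality $e^u\le1+u+u^2$ on $[-1,1]$ shows that their sum $Y$ satisfies $Ee^{\sqrt N\,Y(T)}\le e^{lTe^{2T}}$. So all $l$ of them exceed $\varepsilon$ by time $T$ with probability at most
$$\exp\big(l(Te^{2T}-\varepsilon\sqrt N)\big).$$

Every finite $A\subset\mathbb Z$ contains at least $\#A/(n+20)$ points whose translates of $B_{n+20}$ are more than $2M$ apart. Take a union bound over the $O(N)$ sites and two signs in each box. With $\mathcal F_t$ the natural filtration, this gives
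$$P\big(A\times\{k\}\text{ is closed}\mid\mathcal F_{kT}\big)\le\pi_M^{\#A},\qquad\text{where }\pi_M\to0\text{ as }M\to\infty.$$
Writing $A^+=(A-1)\cup(A+1)$, we deduce
$$P(A\cap X_{k+1}=\emptyset)\le E\,\pi_M^{\#(A^+\cap X_k)}=\sum_{A'\subset A^+}\pi_M^{\#(A^+\setminus A')}(1-\pi_M)^{\#A'}P(A'\cap X_k=\emptyset).$$

The same recursion holds with equality for the wet sets $W_k$ of independent oriented site percolation in which sites are closed with probability $\pi_M$. Take $W_0=X_0$. By induction, $P(0\in X_k)\ge P(0\in W_k)$.

The set $X_0$ is i.i.d. with positive density, because the cubes $5Mze_1+B_2$ are disjoint. We use the following standard fact [D1, Section 4]: if the closing probability is below an absolute constant, then $\liminf_kP(0\in W_k)\ge0.9$ for every i.i.d. initial set of positive density. By Lemma 8, for large $M$,
$$\liminf_{t\to\infty}P\big(v_0(t)\ge e^{-T}\delta/2\big)\ge0.8.$$

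Since $a_{21}>a_{11}$, the same argument applies to strategy 2. Hence, for some $\delta'>0$ independent of $M$ and of the initial density,
$$\liminf_{t\to\infty}P\big(\delta'\le v_0(t)\le1-\delta'\big)\ge0.6.$$
This proves the density bound with $\delta_*=\delta'/2$.

Any subsequential Cesàro limit of the laws of the process is stationary and translation invariant, and it gives positive mass to nonconstant configurations. Removing its atoms at the two absorbing configurations and normalizing gives the required stationary law. ∎
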